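\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{Conj}{\bf Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\db}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Minimal surfaces with one Enneper end; the limit of infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

Fix an integer $k\ge 2$ and put $\al=1-\frac1k$. Given $c>0$ and real numbers $t_0<t_1<\dots<t_{2p}$, let
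$$H_p(w)=c\,\frac{(w-t_0)(w-t_2)\cdots(w-t_{2p})}{(w-t_1)(w-t_3)\cdots(w-t_{2p-1})}.$$
On the Riemann surface $z^k=H_p(w)$, take the Weierstrass data
\begin{equation}\label{data}
g=e^{i\pi/2k}z^{k-1},\qquad dh=dw .
\end{equation}
We call the points over the $t_j$ the {\it saddles}. The covering group fixes them and acts by rotations with vertical axis. Thus the periods close exactly when all saddles lie on one vertical line, that is, when
\begin{equation}\label{period}
\int_{t_j}^{t_{j+1}}|H_p|^{\al}\,dt=\int_{t_j}^{t_{j+1}}|H_p|^{-\al}\,dt\qquad\text{for every } j .
\end{equation}
The result is then a complete minimal surface $M_p\subset\R^3$ of genus $p(k-1)$, with one end of Enneper type, $k$ vertical planes of symmetry, and saddles at the points $(0,0,t_j)$. We call any such $M_p$ a {\it Chen--Gackstatter surface}, and we normalize it by $t_0=-1$, $t_{2p}=1$. When $k=2$, it has the least total absolute curvature possible in its genus.

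In 1982, Chen and Gackstatter \cite{cg} found the examples with $k=2$ and $p=1,2$. Thayer \cite{th} introduced the whole family and solved its period problem numerically up to genus $35$. Sato \cite{sa} proved existence for all $p$ and $k$, and Weber and Wolf \cite{ww} gave a construction through Teichm\"uller theory. These examples are {\it symmetric}, meaning that $t_{2p-j}=-t_j$.

The same data describe the singly-periodic saddle towers of Karcher \cite{ka}. For $x\in(-1,1)$, let $T_k(x)$ be the surface obtained from \eqref{data} on replacing $H_p$ by
\begin{equation}\label{tower}
H(w)=-\frac{\sin\pi w}{\sin\pi(w-b)},\qquad b=\frac1\pi\arccos(-x).
\end{equation}
It has period $(0,0,1)$ and $2k$ vertical wings, and the signed angles between consecutive wings are alternately $\frac\pi k\pm2\al\arcsin x$. So $T_k(0)$ is the most symmetric tower, and $T_2(x)$ is the Scherk surface whose asymptotic planes meet at the angle $\arccos x$. Thayer's computations led to the following prediction.

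\begin{Conj} (Saddle Tower Limit Conjecture, after Thayer \cite{th}.)
As $p\to\infty$, the symmetric Chen--Gackstatter surfaces, suitably magnified about their middle saddles, converge to $T_k(0)$. In particular, for $k=2$ the limit is Scherk's orthogonal singly-periodic surface.
\end{Conj}

For $k=2$, Kim \cite{ki} has announced that a limit exists and is nearly Scherk's surface. We know of no earlier result for $k\ge3$. We prove the conjecture for every $k$ and find the limit at every interior height. We assume neither that the solutions of \eqref{period} are symmetric nor that they are unique.

\begin{thm}\label{thm1}
Let $M_p$, $p\to\infty$, be Chen--Gackstatter surfaces with the same $k$. Let $j=j(p)$ be even, with $t_j\to x\in(-1,1)$. Then the surfaces
$$\frac{M_p-(0,0,t_j)}{t_{j+2}-t_j}$$
converge smoothly to $T_k(x)$ on compact subsets of $\R^3$.
\end{thm}

The saddles become dense in $[-1,1]$, so every $x$ occurs. In particular, every Scherk singly-periodic surface is a limit of the surfaces of least total curvature. Conjecture 1 is the case $j\in\{p-1,p\}$; for odd $p$, the middle saddle lies half a period above the origin in the limit.

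Our second theorem gives the shape of $M_p$ in the large and the spacing of its handles. Put $P_p(x)=t_{j+2}-t_j$, where $j$ is even and $t_j\le x<t_{j+2}$, and let
$$\Lambda(x)=\int_0^\infty\sinh(\al\lambda)\,\log\Big(1+\frac{1-x^2}{\sinh^2(\lambda/2)}\Big)\,d\lambda .$$

\begin{thm}\label{thm2}
As $p\to\infty$:
\begin{enumerate}
\item $H_p(w)\to w+\sqrt{w^2-1}$ in the upper half-plane. The $2k$ congruent pieces of $M_p$ converge locally uniformly to those of the branched minimal surface with data $g=e^{i\pi/2k}z^{k-1}$, $dh=\frac12\,d(z^k+z^{-k})$. For $k=2$, this is Henneberg's surface.
\item $P_p(0)/P_p(x)\to\sqrt{\Lambda(x)/\Lambda(0)}$, locally uniformly in $(-1,1)$.
\end{enumerate}
\end{thm}

For $k=2$, one finds $\Lambda(x)=-4\big(q\log q+(1-q)\log(1-q)\big)$ with $q=\frac{1+x}2$. The surfaces of least total curvature therefore desingularize the double segment that joins the two branch points of Henneberg's surface, and the relative density of their handles is the square root of the binary entropy. We do not study magnifications at the endpoints $x=\pm1$.

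The limits in Theorem \ref{thm1} are identified by a uniqueness theorem, which needs no hypothesis of periodicity or asymptotic behavior.

\begin{thm}\label{thm3}
Let $H$ be meromorphic in $\C$ and real on $\R$, and let it map the upper half-plane into itself. Suppose that its zeros and poles $t_j$ are unbounded above and below and satisfy \eqref{period}. Then, after a substitution $w\mapsto Pw+a$ with $P>0$ and $a\in\R$, $H$ is one of the functions \eqref{tower}.
\end{thm}

In section 2, we set up notation and prove a compactness lemma. In section 3, we derive from conformality an identity whose terms can be given one sign. It shows that handles cannot be small at one place unless they are small everywhere. In section 4, we treat the two ends of the row of handles and prove the first part of Theorem \ref{thm2}. Section 5 contains the proof of Theorem \ref{thm3}, and section 6 completes the proofs of Theorems \ref{thm1} and \ref{thm2}.

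Condition \eqref{period} says that $g\,dh$ and $g^{-1}dh$ develop the real line onto conjugate zigzags. This description is due to Weber and Wolf \cite{ww}. Meeks and Wolf \cite{mw} used it with infinitely many vertices, and proved the periodic case $k=2$ of Theorem \ref{thm3}. Bi \cite{bi} removed periodicity for $k=2$ in his classification of minimal surfaces with density two at infinity. The function $V$, the energy $E$, and the scheme of showing first that $E$ is finite and then that it vanishes, all used in section 5, are his. We carry that argument out for all $k$. The a priori bounds that it requires come here from section 3, since our surfaces are neither embedded nor of density two.

\section{Balanced functions and their limits.}

Write $w=t+is$ for a point of the upper half-plane $\HH$. Put $\be=\frac{\pi\al}2$ and $\ga=\frac\pi{2k}$, so that $\be+\ga=\frac\pi2$, and let $n(\theta)=(\cos\theta,\sin\theta)$. To a holomorphic map $H\colon\HH\to\HH$ we attach
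$$f=u+iv=\al\log H-i\be,\qquad G=\int(\cosh f,\,-i\sinh f)\,dw,\qquad F=\Im G .$$
Here $|v|<\be$, and $F\colon\HH\to\R^2$ is defined up to a constant. The map $w\mapsto(F(w),t)$ is the minimal immersion with data \eqref{data}. Note that $e^{\pm f}=G_1'\pm iG_2'$. With the complex bilinear dot product,
\begin{equation}\label{basic}
\begin{aligned}
G'\cdot G'&=1,& n(\theta)\cdot G'&=\cosh(f-i\theta),\\
F_s&=\cosh u\;n(v),& F_t&=\sinh u\;n(v-\tfrac\pi2).
\end{aligned}
\end{equation}

Suppose that $H$ is meromorphic in $\C$ and real on $\R$. Its zeros and poles, the {\it vertices}, are then real, simple and interlacing, and $H$ increases between poles. An {\it edge} is an interval between consecutive vertices, and the {\it span} is the convex hull of the vertices. We say that $H$ is {\it balanced} if $\int\sinh u\,dt=0$ over every edge, which is \eqref{period}. In that case we choose $F$ to vanish at all vertices.

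On an edge where $\pm H>0$, \eqref{basic} gives $F=r\,n(\pm\ga)$ with $r'=\mp\sinh u$. Thus $r$ is strictly concave, and hence positive. So $F$ maps the span into the wedge
$$\K=\{r\,n(\theta): r\ge0,\ |\theta|\le\ga\},$$
and the whole surface is obtained by reflecting in the vertical planes over the sides of $\K$. Since $\ga\le\frac\pi4$, {\it any two vectors of $\K$ have nonnegative inner product}. Also, the first coordinate of a vector of $\K$ is comparable to its length. For any $H$ and any interval $I$, the formula for $F_s$ shows that
\begin{equation}\label{pos}
F(I)\subset\K\quad\Longrightarrow\quad n(\pm\ga)\cdot F(t+is)>0\ \text{ for } t\in I,\ s>0 .
\end{equation}

\begin{lem}\label{compact}
\begin{enumerate}
\item $G$ extends continuously to $\overline\HH$. Its modulus of continuity on a bounded set depends only on $k$ and a bound for $\big|\log|H(i)|\big|$.
\item If $H$ is balanced and $\tau\pm y$ are two vertices, $y>0$, then $\big|\log|H(\tau+iy)|\big|\le C$ and $|F(\tau+iy)|\le Cy$, where $C=C(k)$.
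\end{enumerate}
\end{lem}

\begin{proof}
The Herglotz representations of $H$ and $-1/H$ give
$$|H(w)/H(i)|^{\pm1}\le C(1+|w|^2)/s .$$
Hence $|G'|\le Cs^{-\al}$ on bounded sets, and the first statement follows because $\al<1$.

For the second, rescale so that $\tau=0$ and $y=1$, and put $\hat H=H/|H(i)|$. Both numbers
$$\int_{-1}^1|\hat H|^{\pm\al}dt=\frac1{\cos\be}\Re\int_{-1}^1e^{\pm\hat f}dw$$
are at most $C$, by the first statement. Their product is at least $4$, so both are bounded below. By \eqref{period}, their ratio is $|H(i)|^{2\al}$. This bounds $\log|H(i)|$, and then $|F(i)|=|F(i)-F(1)|\le C$.
\end{proof}

In particular, if $H_\nu\to H\colon\HH\to\HH$ and the $F_\nu$ converge at one point of $\overline\HH$, then $F_\nu\to F$ locally uniformly on $\overline\HH$. Convergence will always include this.

Let $I$ be a closed interval, possibly $\R$, with $\int_I|F|/(1+\xi^2)\,d\xi<\infty$. We split
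\begin{equation}\label{split}
G'=e+\CC,\qquad \CC(w)=\frac1\pi\int_I\frac{F(\xi)}{(\xi-w)^2}\,d\xi .
\end{equation}
The harmonic map
\begin{equation}\label{poisson}
F(w)-\frac s\pi\int_I\frac{F(\xi)}{|\xi-w|^2}\,d\xi
\end{equation}
is the imaginary part of a primitive of $e$, and it vanishes in the interior of $I$. By reflection, $e$ extends holomorphically across the interior of $I$, where it is real. If $I$ is compact and $H_\nu\to H$, then the reflected maps \eqref{poisson}, and so the $e_\nu$, converge uniformly near each interior point of $I$.

\section{Handles cannot concentrate.}

This section is devoted to the following unique continuation property, which applies to limits of balanced functions.

\begin{prop}\label{unique}
Let $I$ be compact and $F(I)\subset\K$. If $\int_I|F(\xi)|(\xi-\tau)^{-2}d\xi<\infty$ for one interior point $\tau$ of $I$, then $F\equiv0$ on $I$.
\end{prop}

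We need two lemmas, both in the notation \eqref{split}. For a $C^3$ function $\psi$ on $\R$, let $K_\psi=\partial_\xi\partial_{\xi'}\frac{\psi(\xi)-\psi(\xi')}{\xi-\xi'}$. Explicitly,
\begin{equation}\label{kernel}
\begin{aligned}
K_\psi(\xi,\xi')&=\frac{\psi'(\xi)+\psi'(\xi')}{(\xi-\xi')^2}-2\,\frac{\psi(\xi)-\psi(\xi')}{(\xi-\xi')^3}\\
&=\int_0^1\lambda(1-\lambda)\,\psi'''\big(\lambda\xi+(1-\lambda)\xi'\big)\,d\lambda .
\end{aligned}
\end{equation}

\begin{lem}\label{identity}
If $\psi\in C^3$ has compact support in the interior of $I$, then
$$\int_I(\psi e)'\cdot F\,d\xi+\frac1{2\pi}\int_I\int_IK_\psi(\xi,\xi')\,F(\xi)\cdot F(\xi')\,d\xi\,d\xi'=0 .$$
\end{lem}

\begin{proof}
By approximation, we may take $\psi$ smooth. Extend it to a smooth function $\tilde\psi$ with compact support in the domain of $e$ and with $\db\tilde\psi=O(s^4)$. Put $\langle h\rangle=-\frac1\pi\iint_\C h\,\db\tilde\psi$. Then $\langle h\rangle=0$ for $h$ holomorphic in that domain, and $\langle h/(w-\xi)\rangle=(\psi h)(\xi)$ for real $\xi$, by the Cauchy--Pompeiu formula. Partial fractions and differentiation give
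$$\Big\langle\frac e{(w-\xi)^2}\Big\rangle=(\psi e)'(\xi),\qquad
\Big\langle\frac1{(w-\xi)^2(w-\xi')^2}\Big\rangle=K_\psi(\xi,\xi').$$
The relation $G'\cdot G'=1$ says that $2e\cdot\CC+\CC\cdot\CC=1-e\cdot e$ in $\HH$, and by conjugation also in the lower half-plane. Apply $\langle\,\cdot\,\rangle$ and Fubini's theorem.
\end{proof}

The next lemma bounds the mean of $|F|$ at a large scale by its size at any smaller scale. From now on, $\eta$ is a fixed smooth nondecreasing function with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$.

\begin{lem}\label{onesided}
Suppose that $F(I)\subset\K$ and that $[\tau-R,\tau+R]$ is interior to $I$. Suppose that, for some $c_0>0$, on this interval
$$e\cdot N\ge c_0|N|\ \text{ for all } N\in\K,\qquad |e|\le 1/c_0,\qquad R|e'|\le c_0 .$$
Put $\mu(y)=\int_I\frac{|F(\xi)|}{(\xi-\tau)^2+y^2}\,d\xi$. Then, for $0<y\le R/4$ and with $C=C(c_0)$,
$$\frac1R\int_{|\xi-\tau|<R/2}|F|\,d\xi\le C\,y\,\mu(y)\big(1+\mu(y)\big).$$
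\end{lem}

\begin{proof}
Rescale so that $\tau=0$ and $R=1$. We use Lemma \ref{identity} with $\psi(\xi)=\eta(\xi/y)(1-\xi)_+^4$. On $[y,1]$,
$$(\psi e)'\cdot F\le-3c_0(1-\xi)^3|F|,$$
and on $[0,y]$ we have $|(\psi e)'|\le C/y$.

We claim that $K_\psi\le0$ when neither variable lies in $[0,y]$. If both exceed $y$, this follows from the second line of \eqref{kernel}, since $\psi'''\le0$ there. If both are negative, then $K_\psi=0$. If $\xi'<0<y<\xi$, both terms in the first line are nonpositive. Since $F(\xi)\cdot F(\xi')\ge0$, all these pairs contribute to the identity with the same sign as $[y,1]$ does.

If $\xi\in[0,y]$, then $|K_\psi|\le Cy^{-1}(\xi'^2+y^2)^{-1}$. To see this, use the second line of \eqref{kernel} for $|\xi'|\le2y$ and the first line otherwise. The identity now gives
$$\int_y^1(1-\xi)^3|F|\,d\xi\le\frac Cy\big(1+\mu(y)\big)\int_0^y|F|\,d\xi .$$
The function $\psi(-\xi)$ gives the same estimate on the left of $0$. Finally, $\int_{-y}^y|F|\le2y^2\mu(y)$.
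\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
Let $Z$ be the set of interior points $\tau$ at which the integral is finite, and let $\tau\in Z$. Then $F(\tau)=0$, and by \eqref{poisson},
$$\lim_{s\to0}\frac{F(\tau+is)}s=e(\tau)+\frac1\pi\int_I\frac{F(\xi)}{(\xi-\tau)^2}\,d\xi .$$
By \eqref{pos} and the Hopf lemma, this vector has positive inner product with both $n(\pm\ga)$. The formula remains true when we form \eqref{split} with a short interval about $\tau$ in place of $I$, and the integral is then as small as we like. For that splitting, the hypotheses of Lemma \ref{onesided} hold if $R$ is small. Letting $y\to0$, we find that $F=0$ near $\tau$ on $\R$. Thus $Z$ is open.

Moreover, $G$ extends across each $\tau\in Z$, and $G'(\tau)$ is a real unit vector. For the original splitting, $\CC(\tau)=G'(\tau)-e(\tau)$ is therefore bounded on the part of $Z$ in any compact subset of the interior of $I$. Since $F(I)\subset\K$, Fatou's lemma shows that $Z$ is closed in the interior of $I$. Hence $Z$ is the whole interior.
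\end{proof}

\begin{cor}\label{collapse}
Let $H_\nu\to H$, where the $H_\nu$ are balanced and their spans contain the compact interval $I$. Suppose $F\not\equiv0$ on $I$. Then no sequence of edges shrinks to an interior point of $I$. Near the interior of $I$, the function $H$ is meromorphic, $H_\nu\to H$ locally uniformly in the spherical metric, and the vertices of $H$ are the limits of those of $H_\nu$.
\end{cor}

\begin{proof}
Suppose that edges $(\tau_\nu-y_\nu,\tau_\nu+y_\nu)$ shrink to an interior point $\tau$. By Lemma \ref{compact} and \eqref{poisson}, the integrals $\int_I|F_\nu|/((\xi-\tau_\nu)^2+y_\nu^2)\,d\xi$ are bounded. Fatou's lemma and Proposition \ref{unique} then give $F\equiv0$, a contradiction.

So the vertices $t_j^\nu$ in an interior subinterval stay apart, and along a subsequence they converge. The function $\log H_\nu-\sum\pm\log(w-t_j^\nu)$ has bounded imaginary part, which is constant on the subinterval. It extends by reflection and converges near the subinterval. The limiting vertices are determined by $H$, so the whole sequence converges.
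\end{proof}

\section{The global limit is Henneberg's surface.}

We can now determine the limit of the surfaces $M_p$ without magnification.

\begin{prop}\label{henneberg}
We have $f_p\to-i\al\arcsin w$ in $\HH$, and $F_p\to0$ uniformly on $[-1,1]$. The length of the longest edge of $H_p$ tends to zero.
\end{prop}

By Lemma \ref{compact}, $\log|H_p(i)|$ is bounded. Since $H_p>0$ on $(1,\infty)$ and $H_p<0$ on $(-\infty,-1)$, we also have $\frac\pi4\le\arg H_p(i)\le\frac{3\pi}4$. So every subsequence has a further subsequence converging to some $H\colon\HH\to\HH$, and $F([-1,1])\subset\K$. Corollary \ref{collapse} leaves open the possibility that the handles pile up at $\pm1$. The following lemma deals with this.

\begin{lem}\label{tip}
If a sequence of edges on which $H_p>0$ shrinks to the point $1$, then $F=0$ on an interval $[1-\ve,1]$.
\end{lem}

\begin{proof}
Move the point $1$ to $0$, and put $\phi=f+i\be$. This function maps $\HH$ into $\HH$, and it is real, increasing and concave on $(0,\infty)$, by its Herglotz representation. For $0\le x\le2$, let
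$$A(x)=n(-\be)\cdot F(-x)\ge0,\qquad B(x)=n(\ga)\cdot F(-x)\ge0 .$$
We must show that $A=B=0$ near $0$. Fix $\delta\in(0,1)$. Below, the letters $a$ and $b$, with or without indices, denote holomorphic functions on $|w|<\delta$ that are real on $\R$.

The function $n(-\be)\cdot F$ vanishes on $(0,\infty)$. As in \eqref{split},
$$\cosh\phi=a+S_0,\qquad S_0(w)=\frac1\pi\int_0^\delta\frac{A(x)}{(x+w)^2}\,dx .$$
The same formula holds for each $p$, with $a_p\to a$. It persists on the edges where $H_p>0$, because $A_p$ vanishes there. Each such edge contains a point where $H_p=1$, and so $\cosh\phi_p=1$. We evaluate at these points and apply Fatou's lemma to get $a(0)+S_0(0)\le1$. Since $\cosh\phi\ge1$ on $(0,\infty)$, equality holds and $\phi(0+)=0$. Hence
\begin{equation}\label{cosh}
\cosh\phi-1=w(a_1-S_1),\qquad S_0=S_0(0)-wS_1,
\end{equation}
where
$$S_1(w)=\frac1\pi\int_0^\delta A(x)\Big(\frac1{x^2(x+w)}+\frac1{x(x+w)^2}\Big)dx .$$
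In particular, $\sinh\phi=O(\sqrt w)$ as $w\downarrow0$.

Next let $\Phi=\int_0^w\sinh\phi$. By \eqref{basic}, $n(\ga)\cdot F=-\Re\Phi$. So the imaginary part of $\sqrt w\,\Phi$ is $0$ on $(0,\infty)$ and is $-\sqrt x\,B(x)$ at $w=-x$. Therefore
$$\sqrt w\,\Phi=b_0+\frac1\pi\int_0^\delta\frac{\sqrt x\,B(x)}{x+w}\,dx .$$
The left side is $O(w^2)$ as $w\downarrow0$. Apply monotone convergence to the integral and then to its first two difference quotients at $0$. This gives $\int_0^\delta Bx^{-5/2}dx<\infty$ and
$$\Phi=w^{3/2}\Big(b_1+\frac1\pi\int_0^\delta\frac{B(x)}{x^{3/2}(x+w)}\,dx\Big).$$
Differentiating, we obtain
\begin{equation}\label{sinh}
\sinh\phi=\sqrt w\,(b+S_2),\qquad
S_2(w)=\frac1\pi\int_0^\delta\frac{B(x)}{x^{3/2}}\Big(\frac1{2(x+w)}+\frac x{(x+w)^2}\Big)dx .
\end{equation}

The number $b(0)+S_2(0)\ge0$ does not depend on $\delta$. If it were zero, then $\sinh\phi\le Cw^{3/2}$ for small $w>0$, because $S_2$ is nonincreasing. This is impossible, as $\phi$ is positive and concave. Since $S_0(0)$ and $S_2(0)$ tend to $0$ with $\delta$, we may fix $\delta$ so that $a(0)>0$ and $b(0)>0$.

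Now insert \eqref{cosh} and \eqref{sinh} in $\sinh^2\phi=(\cosh\phi-1)(\cosh\phi+1)$. We find that
\begin{equation}\label{pring}
(1+a+wa_1)S_1+2bS_2+S_0S_1+S_2^2
\end{equation}
extends holomorphically to $|w|<\delta$. Divide \eqref{pring} by $w+\ve$, with $\ve>0$ small, and expand in powers of $\ve-w$. The resulting series has radius of convergence at least $2\ve$.

Each $S_i$ has nonnegative coefficients in this expansion. If $h$ denotes $1+a+wa_1$ or $2b$, then $h/(w+\ve)$ is the sum of $h(-\ve)/(w+\ve)$ and a function that is holomorphic and bounded on $|w|<\delta/2$, uniformly in $\ve$. As $h(0)>0$, all of its coefficients are positive when $\ve$ is small. So there is no cancellation, and the series of $S_1$ and $S_2$ also have radius at least $2\ve$. Their $m$-th coefficients are bounded below by fixed positive multiples of $\int A\,(x+\ve)^{-m-1}dx$ and $\int B\,(x+\ve)^{-m-1}dx$, respectively. Hence $A=B=0$ on $[0,\ve]$.
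\end{proof}

\begin{proof}[Proof of Proposition \ref{henneberg}]
Some pair of adjacent edges of $H_p$ has total length at most $2/p$. Along a subsequence, these pairs shrink to a point $\tau\in[-1,1]$. If $|\tau|<1$, then $F\equiv0$ on $[-1,1]$ by Corollary \ref{collapse}. If $\tau=1$, the same follows from Lemma \ref{tip} and Proposition \ref{unique}. If $\tau=-1$, replace $H_p(w)$ by $-H_p(-w)$.

So $G$, and hence $f$, extends across $(-1,1)$, and $u=0$ there by \eqref{basic}. Then $v$ extends evenly to a bounded harmonic function on $\C\setminus\{t\in\R:|t|\ge1\}$, with boundary values $\mp\be$ for $\pm t>1$. This determines $v$, and gives $f=-i\al\arcsin w$. Since the limit is independent of the subsequence, the whole sequence converges. Finally, if an interval stayed inside edges of infinitely many $H_p$, then $|v|=\be$ on it, which is false.
\end{proof}

\section{Doubly infinite examples are saddle towers.}

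Here we prove Theorem \ref{thm3}. Throughout the section, $H$ is balanced with span $\R$, and constants may depend on $H$.

\subsection{Uniform asymptotics.}

By \eqref{pos}, the functions $n(\pm\ga)\cdot F$ are positive and harmonic in $\HH$. So $F$ is the Poisson integral of its boundary values plus $se$, for a constant vector $e$, and \eqref{split} holds with $I=\R$. Since $G'(is)\to e$ as $s\to\infty$, we have $f(is)\to i\theta$ and $e=n(\theta)$ for some $|\theta|\le\be$.

In fact $|\theta|<\be$. The function $n(-\be)\cdot F$ vanishes on the edges where $H>0$ and is positive on the others. At a real point $\tau$ with $H(\tau)=1$, \eqref{split} gives
$$1=\cos(\theta+\be)+\frac1\pi\int_\R\frac{n(-\be)\cdot F}{(\xi-\tau)^2}\,d\xi>\cos(\theta+\be).$$
Thus $\theta\neq-\be$, and likewise $\theta\ne\be$. So $e\cdot F$ is comparable to $|F|$ on $\R$.

Let $D=e\cdot F-s>0$, the Poisson integral of $e\cdot F$. Lemma \ref{onesided} applies for all $R$, and it shows that $D(is)$ is bounded for $s\ge1$. We have $|\CC|\le CD/s$ and $2e\cdot\CC=-\CC\cdot\CC$. Since $|\nabla D|=|e\cdot\CC|$, it follows that $|\nabla(1/D)|\le C/s^2$. Hence there is a number $L\in(0,\infty)$ such that
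\begin{equation}\label{L}
|1/D(t+is)-L|\le C/s\qquad\text{for all } t .
\end{equation}
Thus $D$ is bounded for large $s$, uniformly in $t$. With Lemma \ref{compact} and Cauchy's estimates, we obtain
\begin{equation}\label{decay}
|F-se|\le C\ \text{ in }\overline\HH,\qquad |f-i\theta|+s|f'|+s^2|f''|\le C/s\ \text{ for } s\ge1 .
\end{equation}

Let $\mathcal T$ be the closure of the set of real translates of $H$. It is compact, and its members satisfy \eqref{L} and \eqref{decay}. In particular, none of them has $F\equiv0$ on $\R$. By Corollary \ref{collapse}, the edge lengths of $H$ are bounded below. They are bounded above because $v\to\theta$ uniformly as $s\to\infty$. So every member of $\mathcal T$ is balanced with span $\R$, with the same $\theta$ and $L$, and convergence in $\mathcal T$ is locally uniform spherical convergence in $\C$.

\subsection{The fibers of the Gauss map.}

Following Bi \cite{bi}, we measure how far the fibers of $f$ are from being horizontal. For $\zeta$ in the strip $|\Im\zeta|<\be$, write $f^{-1}(\zeta)=\{Z_j\}$ and $y_j=\Im Z_j$. Let $d\omega=\cosh(2\Re\zeta)\,dA(\zeta)$, and put
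$$E=\int\sum_{j\ne l}\frac{(y_j-y_l)^2}{|Z_j-Z_l|^2}\,d\omega .$$

\begin{lem}\label{Ezero}
If $E=0$, then $H$ has the form stated in Theorem \ref{thm3}. Its period $P$ is determined by $\theta$ and $L$.
\end{lem}

\begin{proof}
Every local branch of $f^{-1}\circ f$ preserves imaginary parts, so it is a real translation and a period of $f$. The map $f$ is not injective, since $H$ has more than one zero. Hence its real periods form a group $P\mathbb Z$ with $P>0$, and $f$ is injective modulo $P$. So $H$ has one zero and one pole per period. The quotient of $H$ by the corresponding ratio of sines is entire and periodic, with limits of modulus one at $\pm i\infty$. It is therefore constant, and equal to $1$ because it is positive on $\R$. Finally, $1/L$ is the mean of $e\cdot F$ on $\R$, which for given $\theta$ is proportional to $P$.
\end{proof}

Summing over the poles $b$ of $H$, define
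$$U(w)=\sum_b\Big(\frac1{w-b}+\frac b{1+b^2}\Big),\qquad V=\frac{H''}{H'}+2U .$$
The function $V$ is holomorphic near $\R$ and real on $\R$. In $\HH$ it has only simple poles, at the zeros of $f'$. Since the points $b$ are separated, $|\Im U|+s|U'|\le C$ for $s\ge1$.

\begin{lem}\label{fiber}
Let $\zeta\ne i\theta$ be a regular value of $f$, and let $\Gamma_R$ be the Green function of the strip with pole at $f(iR)$. Then
$$\Im V(Z_j)=-2\sum_{l\ne j}\frac{y_j-y_l}{|Z_j-Z_l|^2},\qquad\sum_{|Z_j|\le R}y_j\le2R\,\Gamma_R(\zeta).$$
\end{lem}

\begin{proof}
Let $h=H(Z_j)$. The meromorphic inner function $\Theta=\frac{H-h}{H-\bar h}$ has a nonzero limit at $i\infty$. So it is the Blaschke product with zeros $Z_j$, and $\Theta'/\Theta=\sum\big(\frac1{w-Z_l}-\frac1{w-\bar Z_l}\big)$. The second assertion follows from
$$\Gamma_R(\zeta)=-\log|\Theta(iR)|\ge\sum_j\frac{2Ry_j}{|iR-\bar Z_j|^2}.$$

The function $Q=\frac{H'}{H-\bar h}+U$ is holomorphic on $\overline\HH$. Its imaginary part is bounded, by \eqref{decay} for $s\ge1$ and by compactness of $\mathcal T$ for $s\le1$. On $\R$,
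$$\Im Q=-\frac{\Theta'}{2i\Theta}=-\sum_l\frac{y_l}{|t-Z_l|^2}.$$
Poisson's formula gives $\Im Q=\sum\Im\frac1{w-\bar Z_l}$ in $\HH$. Adding $\Im(\Theta'/\Theta)$, we get
$$\Im\Big(\frac{H'}{H-h}+U\Big)=\sum_l\Im\frac1{w-Z_l}.$$
The constant term at $Z_j$ of the function in parentheses is $\frac12V(Z_j)$.
\end{proof}

Put $S=-2i\,F\cdot G''$, and for $R>0$ let
$$\varkappa(R)=\inf_{c\in\R}\frac1R\iint_{\HH\cap\{|w|<R\}}|(V-c)S|\,dt\,ds .$$

\begin{lem}\label{Ebound}
For every integer $\nu\ge1$, we have $E\le C\,2^\nu\limsup_{R\to\infty}\varkappa(R)+C/\nu$, with $C$ independent of $\nu$.
\end{lem}

\begin{proof}
For an integer $m\ge1$, let $\chi(w)=1-\eta\big((\log_2|w|-m)/\nu\big)$ and $\chi_j=\chi(Z_j)$. Consider
$$W=-\iint_\HH s\chi^2\,\Im V\,\cosh(2u)\,|f'|^2\,dt\,ds .$$
At distance $\varrho$ from a vertex the integrand is $O(\varrho^{-2\al})$, so the integral converges absolutely. Change variables to $\zeta=f(w)$, use Lemma \ref{fiber}, and symmetrize in $j$ and $l$. This gives
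\begin{equation}\label{ims}
\int\sum_{j\ne l}\frac{(\chi_jy_j-\chi_ly_l)^2}{|Z_j-Z_l|^2}\,d\omega
=W+\int\sum_{j\ne l}y_jy_l\frac{(\chi_j-\chi_l)^2}{|Z_j-Z_l|^2}\,d\omega .
\end{equation}

We first bound the last term. For $R\ge1$, the points $f(iR)$ stay in a compact part of the strip, and $\Gamma_R$ decays like $e^{-|\Re\zeta|/\al}$. Hence $\int\Gamma_R^2\,d\omega\le C$. Divide $\HH$ into the shells $2^{a-1}<|w|\le2^a$, $a>m$, and the half-disk $|w|\le2^m$, which we count as shell $m$. For points in shells $a\le a'$,
$$\frac{|\chi_j-\chi_l|}{|Z_j-Z_l|}\le\frac{C(1+a'-a)}{\nu\,2^{a'}},$$
and the left side vanishes if $a>m+\nu$. By Lemma \ref{fiber} and the Cauchy--Schwarz inequality, the last term of \eqref{ims} is at most
$$\frac C{\nu^2}\sum_{a=m}^{m+\nu}\ \sum_{a'\ge a}(1+a'-a)^2\,2^{a-a'}\le\frac C\nu .$$

We next bound $W$. Since $S$ is $f'$ times a smooth function, $T=(V-c)S$ is smooth in $\HH$ for each real $c$. From $\db F=\frac i2\overline{G'}$ we get
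$$\db^2T=(V-c)|G''|^2=(V-c)\cosh(2u)|f'|^2 .$$
On an edge $F\cdot F_{st}=0$, so $S$ and $T$ are real there. Put $\varphi=s\chi^2$. We remove half-disks of radius $\varrho$ about the vertices and integrate by parts twice. The boundary term is the imaginary part of
$$\frac1{2i}\oint(\varphi\,\db T-T\,\db\varphi)\,dw .$$
Along the edges, this integral is $-\frac14\int\chi^2T\,dt$, which is real.

Near a vertex, which we place at $0$, we have
$$|F|^2=|w|^{2-2\al}|h_1|^2+\Re(w^2h_2)+|w|^{2+2\al}|h_3|^2$$
with $h_i$ holomorphic, and $S=2\,\partial_w^2|F|^2+1$. So $T$ is a real multiple of $w^{-1-\al}\bar w^{1-\al}$, up to an error $O(|w|^{1-2\al})$ whose gradient is $O(|w|^{-2\al})$. The half-circle $w=\varrho e^{i\vartheta}$ thus contributes $O(\varrho^{2-2\al})$ plus a real multiple of
$$\varrho^{1-2\al}\int_0^\pi\Big((1-\al)\sin\vartheta-\frac i2e^{-i\vartheta}\Big)d\vartheta .$$
This last integral is real. So the boundary term tends to $0$ with $\varrho$, and $W=-\Im\iint T\,\db^2\varphi$.

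Finally, $|\db^2\varphi|\le C2^{-m}$, and $\varphi$ is supported in $|w|\le2^{m+\nu}$. Hence $|W|\le C2^\nu\varkappa(2^{m+\nu})$. Let $m\to\infty$ in \eqref{ims} and use Fatou's lemma.
\end{proof}

\subsection{The vanishing of $E$.}

Fix $\sigma\ge1$. For $l\in\mathbb Z$, let $c_l$ be the mean of $2\Re U(t+i\sigma)$ over $l\le t\le l+1$, and put
$$J_\sigma(H)=\int_0^1\!\!\int_0^\infty|(V-c_0)S|\,ds\,dt .$$
This does not change when a real constant is added to $U$.

By \eqref{decay}, $S/f'=-2is\sinh(f-i\theta)+O(1)$ is bounded for $s\ge1$. There we have $|S|\le Cs^{-2}$, and the integrand of $J_\sigma$ is at most $C_\sigma s^{-2}\log(1+s)$. For $s\le1$, the same two quantities are at most $C\varrho^{-2\al}$ and $C_\sigma\varrho^{-2\al}$, where $\varrho$ is the distance to the vertices. These bounds are uniform on $\mathcal T$, and the integrands converge pointwise along convergent sequences in $\mathcal T$. Hence $J_\sigma$ is continuous on $\mathcal T$.

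For real $\lambda$, the function $h(w)=U(w+i\sigma)+i\lambda$ has bounded imaginary part. With respect to harmonic measure at $iR$, the $L^2$ norm of $\Re h-\Re h(iR)$ is therefore at most that of $\Im h$. Take $c=2\Re h(iR)$ in the definition of $\varkappa$, and write $V-c=(V-c_l)+(c_l-c)$ over $[l,l+1]$. For $R\ge2$, we obtain
\begin{equation}\label{kappa}
\begin{aligned}
\varkappa(R)\le{}&\frac1R\sum_{|l|\le R+1}J_\sigma\big(H(\cdot+l)\big)\\
&+C\Big(\int_\R|\Im U(t+i\sigma)+\lambda|^2\frac{R\,dt}{t^2+R^2}\Big)^{1/2},
\end{aligned}
\end{equation}
where $C$ is independent of $\sigma$. So $\varkappa(R)$ is bounded as $R\to\infty$, and $E<\infty$ by Lemma \ref{Ebound}.

Now let $H_*$ be a limit of translates $H(\cdot+a_\nu)$ with $|a_\nu|\to\infty$. For a bounded set $\Omega$, the part of $E$ that comes from pairs in $\Omega+a_\nu$ tends to $0$. By Hurwitz's theorem and Fatou's lemma, $H_*$ has $E=0$. By Lemma \ref{Ezero}, it is a ratio of sines, and all such limits have the same period $P$.

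For $H_*$, the function $U$ is $\frac\pi P\cot\frac{\pi(w-b)}P$ plus a real constant, and $V$ is twice that constant. Thus $J_\sigma(H_*)$ and $\Im U(t+i\sigma)+\frac\pi P$ are both $O(e^{-2\pi\sigma/P})$. Taking $\lambda=\frac\pi P$ in \eqref{kappa}, we get
$$\limsup_{R\to\infty}\varkappa(R)\le Ce^{-2\pi\sigma/P}$$
for every $\sigma\geq1$. So $\varkappa(R)\to0$, and Lemma \ref{Ebound} gives $E=0$. Theorem \ref{thm3} now follows from Lemma \ref{Ezero}. \qed

\section{The proofs of Theorems \ref{thm1} and \ref{thm2}.}

Form the splitting \eqref{split} for $H_p$ with $I=[-1,1]$. By Proposition \ref{henneberg}, the $e_p$ converge near $(-1,1)$ to the holomorphic extension of
$$e_\infty(x)=n(\theta(x)),\qquad\theta(x)=-\al\arcsin x .$$
Since $|\theta(x)|<\be$, Lemma \ref{onesided} applies with a fixed $c_0$ for all large $p$, all $\tau$ in a given compact subset of $(-1,1)$, and all $R$ up to some $R_0>0$.

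\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\tau=t_j$ in Lemma \ref{onesided}. By Proposition \ref{unique}, $\mu_p(0+)=\infty$. By Proposition \ref{henneberg}, $\mu_p(y)\to0$ for each fixed $y$. So there are $d_p\to0$ with $\mu_p(d_p)=1$, and the lemma gives
\begin{equation}\label{growth}
\int_{|\xi-t_j|<R}|F_p|\,d\xi\le CRd_p\qquad(2d_p\le R\le R_0/2).
\end{equation}

Let $\tilde H_p(w)=H_p(t_j+d_pw)$ and $\tilde F_p(w)=F_p(t_j+d_pw)/d_p$. Integrating over the rescaled span, we have
$$\int\frac{|\tilde F_p|}{1+\xi^2}\,d\xi=1,\qquad\int_{|\xi|>N}\frac{|\tilde F_p|}{\xi^2}\,d\xi\le\frac CN+C\int_{-1}^1|F_p|\,d\xi\quad(N\ge2).$$
The second estimate comes from summing \eqref{growth} over dyadic $R$, and its last term tends to $0$. So no mass escapes to infinity in the rescaled formula \eqref{split}. In particular, $\tilde f_p(iy)$ is close to $i\theta(x)$ for a fixed large $y$ and all large $p$. A subsequence of the $\tilde H_p$ therefore converges to some $H\colon\HH\to\HH$, with
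$$G'=n(\theta(x))+\frac1\pi\int_\R\frac{F(\xi)}{(\xi-w)^2}\,d\xi,\qquad\int_\R\frac{|F|}{1+\xi^2}\,d\xi=1 .$$

By Corollary \ref{collapse}, $H$ is balanced, and the convergence is locally uniform in $\C$. The formula for $G'$ shows that $f\to i\theta(x)$ along every ray in $\HH$. If a half-line contained no vertex, then $|v|$ would be close to $\be$ far out along nearby rays. So the span of $H$ is $\R$, and Theorem \ref{thm3} applies.

Since the vertices converge, $(t_{j+2}-t_j)/d_p$ tends to the period $P$ of $H$. We have $H(0)=0$ and $H(i\infty)=e^{i\arccos x}$, so $H(Pw)$ is the function \eqref{tower}. This does not depend on the subsequence. Hence $H_p\big(t_j+(t_{j+2}-t_j)w\big)$ converges to \eqref{tower}, locally uniformly in $\C$.

The Weierstrass data then converge, including at the saddles, where $z^{\pm1}$ is a local coordinate. So the immersions converge smoothly on compact sets. No other part of the magnified surface enters a given ball. Indeed, the height is $t$, and the first coordinate of $F$ is increasing in $s$ and, for the limit, tends to infinity with $s$.
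\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The first part is Proposition \ref{henneberg} together with Lemma \ref{compact}, since $f=-i\al\arcsin w$ means $w=\frac12(H+H^{-1})$.

For the second part, let $m(x)\in\R^2$ be the mean of $F$ on $\R$ for the tower \eqref{tower}. We claim that
\begin{equation}\label{mean}
e_\infty\cdot m=\frac\al{4\pi}\Lambda,\qquad e_\infty'\cdot m=\frac12(e_\infty\cdot m)' .
\end{equation}
Put $\vartheta=\arccos x$, so that $\theta=\al\vartheta-\be$. We have $m=\Im\int_0^{i\infty}(G'-n(\theta))\,dw$. Integrate along the path on which $H=e^{i\vartheta-\lambda}$, with $\lambda$ decreasing from $\infty$ to $0$. On this path,
$$G'=\cosh(\al\lambda)\,n(\theta)+i\sinh(\al\lambda)\,n'(\theta),\qquad
t+is=\frac1{2\pi i}\log\frac{1-e^{-\lambda}}{1-e^{2i\vartheta-\lambda}} .$$
Thus $4\pi s=\log\big(1+\sin^2\vartheta/\sinh^2\frac\lambda2\big)$ and $\partial_\vartheta s=-2\,\partial_\lambda t$. It follows that
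$$n(\theta)\cdot m=\al\int_0^\infty\sinh(\al\lambda)\,s\,d\lambda,\qquad
n'(\theta)\cdot m=\frac12\int_0^\infty\sinh(\al\lambda)\,\partial_\vartheta s\,d\lambda,$$
which is \eqref{mean}.

Fix a compact interval $I_0\subset(-1,1)$ containing $0$, and let $\delta_p=\max_{I_0}P_p$. Then $\delta_p\to0$. The proof of Theorem \ref{thm1} applies to every sequence of even vertices approaching $I_0$. So its conclusions hold uniformly for such vertices, and in \eqref{growth} the number $d_p$ is comparable to $P_p(t_j)$. In particular, $\int_{I_1}|F_p|\le C\delta_p$ on a fixed neighborhood $I_1$ of $I_0$.

Let $t_i<t_j$ be two such vertices, and let $N$ be large. We apply Lemma \ref{identity} to
$$\psi=\psi_i-\psi_j,\qquad\psi_l(\xi)=\eta\Big(\frac{\xi-t_l}{y_l}\Big),\qquad y_l=NP_p(t_l).$$
By \eqref{kernel},
$$|K_{\psi_l}|\le C(y_l+|\xi-t_l|)^{-3/2}(y_l+|\xi'-t_l|)^{-3/2}.$$
With \eqref{growth}, this bounds the double integral over $I_1\times I_1$ by $C(\sqrt{\delta_p/N}+\delta_p)^2$. If $\xi'\notin I_1$, then $|K_\psi|\le C(|\psi(\xi)|+|\psi'(\xi)|)$. So the rest of the double integral is at most $C\delta_p\int_{-1}^1|F_p|=o(\delta_p)$.

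For the single integral, Theorem \ref{thm1} gives
$$\int\psi_l'\,e_p\cdot F_p\,d\xi=P_p(t_l)\big((e_\infty\cdot m)(t_l)+O(1/N)+o(1)\big),$$
$$\int\psi\,e_p'\cdot F_p\,d\xi=\int_{t_i}^{t_j}P_p\;e_\infty'\cdot m\,d\xi+o(\delta_p).$$
Let $p\to\infty$ and then $N\to\infty$, and use \eqref{mean}. The bounded functions $\Delta_p=\Lambda P_p/\delta_p$ satisfy
$$\Delta_p(x)=\Delta_p(0)+\int_0^x\frac{\Lambda'}{2\Lambda}\,\Delta_p\,d\xi+o(1),$$
uniformly on $I_0$. By Gronwall's inequality, $\Delta_p=\Delta_p(0)\sqrt{\Lambda/\Lambda(0)}+o(1)$. Since $\max_{I_0}\Delta_p$ is bounded away from zero, so is $\Delta_p(0)$. Hence $P_p(x)/P_p(0)\to\sqrt{\Lambda(0)/\Lambda(x)}$ uniformly on $I_0$, which proves Theorem \ref{thm2}.
\end{proof}

\end{document}
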